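\documentclass[10pt]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}

\title{Phantom bound and late time fate of generalized ghost dark energy in Brans-Dicke theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized ghost dark energy, $\rho_D=\alpha H+\beta H^2$, has been reported to cross the phantom line in Brans-Dicke cosmology when the scalar field is assumed to be a power of the scale factor. In this paper we remove that assumption and treat the complete field equations. For a flat universe with positive dark energy density and any Brans-Dicke parameter $\omega>0$ we prove three results. First, $w_D$ crosses $-1$ if and only if $\beta<0$, and it then does so exactly once, from below. Second, for $\beta\ge0$ it obeys the optimal bound $w_D\ge-1+s_*/3$, where $s_*=12/(3\omega+3+\sqrt{9\omega^2+6\omega+9})$. Third, every expanding solution approaches $a\propto t^{1/s_*}$ with $G_{\rm eff}\propto1/t$, so there is neither a de Sitter future nor a big rip. These results extend to all non-tilted Bianchi models of types I--VIII for $\omega>3/4$, $\omega\ge9/4$ and $\omega>6/5$, respectively, and none of the three thresholds can be lowered.
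\end{abstract}

\maketitle

\section{Introduction}

Distant supernovae showed that the cosmic expansion is speeding up \cite{sn}. In Einstein gravity this is attributed to a dark energy (DE) whose equation of state (EoS) parameter $w_D$ lies below $-1/3$. The cosmological constant has $w_D=-1$. Whether a dynamical model can cross this value, called the phantom line, is one of its basic predictions. The question has gained weight since baryon acoustic oscillation data, combined with other probes, began to favor such a crossing \cite{desi}.

Ghost dark energy (GDE) is motivated by the Veneziano ghost of QCD, which has been argued to give a vacuum energy of order $\Lambda_{\rm QCD}^3H$ in a universe with Hubble parameter $H$ \cite{ghost}. Keeping the next power of $H$ gives the generalized model (GGDE). Cai, Tuo, Wu and Zhao \cite{Cai} solved it in Einstein gravity, where it ends in a de Sitter phase, and their fit to observations favored a negative $H^2$ term.

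In Brans-Dicke (BD) theory \cite{BD} the gravitational constant is set by a scalar field $\phi$. Ebrahimi and Sheykhi \cite{Ebr} studied GDE in this theory, and Sheykhi, Ebrahimi and Yousefi \cite{SEY} did the same for GGDE. Both papers assume $\phi\propto a^\varepsilon$, where $a$ is the scale factor, and conclude that the noninteracting model can cross the phantom line for suitable $\varepsilon$. Later work added observational constraints \cite{Ala}, anisotropy \cite{Hos} and nonlinear interactions \cite{Gol}. However, the field equations leave no freedom to prescribe $\phi$. The restrictions that the scalar equation places on a power law have been noted for holographic DE \cite{Gong,Yadav}. For a constant vacuum energy the full BD dynamics is well understood: it has a power law attractor \cite{ext,Kol}, and there is a counterpart of Wald's cosmic no-hair theorem \cite{Wald} (see \cite{Coley}). Those results do not apply to GGDE, whose pressure contains $\dot H$, and we know of no global analysis of this case.

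Here we give such an analysis. We find a necessary and sufficient condition for phantom crossing, the best possible lower bound on $w_D$, and the late time behavior of every solution. The condition shows that for $\beta\ge0$ the crossing reported in \cite{Ebr,SEY} does not occur in the noninteracting flat model. We allow shear and spatial curvature of any size in Bianchi types I--VIII, and we also obtain a result for type IX.

Section \ref{GR} recalls the model in standard cosmology. In section \ref{BD} we derive its exact equations in BD theory. Section \ref{PH} deals with the phantom line and section \ref{LT} with the late time behavior. Section \ref{CR} contains our conclusions.

\section{Generalized ghost dark energy in standard cosmology}\label{GR}

The model is defined by
\begin{equation}\label{rho}
\rho_D=\alpha H+\beta H^2,\qquad \dot\rho_D+3H(1+w_D)\rho_D=0,
\end{equation}
where $\alpha>0$ and $\beta$ has either sign. We consider expanding universes with $\rho_D>0$. This means $0<H<H_{\max}$, where $H_{\max}=\infty$ for $\beta\ge0$ and $H_{\max}=\alpha/|\beta|$ for $\beta<0$. Let $\xi=\beta/\alpha$, let $q$ be the deceleration parameter, and define
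\begin{equation}\label{hn}
h=-\frac{\dot H}{H^2}=1+q,\qquad
n=\frac{d\ln\rho_D}{d\ln H}=2-\frac{1}{1+\xi H}<2 .
\end{equation}
In any theory of gravity, the conservation law in (\ref{rho}) reads
\begin{equation}\label{w}
1+w_D=\frac{nh}{3}.
\end{equation}

For a flat Friedmann-Robertson-Walker (FRW) universe with dust, Einstein's equations give $\Omega_m+\Omega_D=1$ and $2h=3\Omega_m+nh\Omega_D$. Hence
\begin{equation}\label{wGR}
h=\frac{3\Omega_m}{2-n\Omega_D},\qquad
w_D=-\frac{1}{2-\Omega_D+2\xi H(1-\Omega_D)},
\end{equation}
as in \cite{SEY}. With matter present $h$ is positive, so $1+w_D$ has the sign of $n$, which is that of $\alpha+2\beta H$. A crossing therefore needs $\beta<0$ and takes place at
\begin{equation}
H_c=\frac{\alpha}{2|\beta|}.
\end{equation}
By (\ref{w}), a new kind of crossing in BD theory would require the scalar field to change the sign of $\dot H$.

\section{Generalized ghost dark energy in BD cosmology}\label{BD}

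We use the action of \cite{SEY},
\begin{equation}
S=\int d^4x\sqrt{g}\left(-\frac{\phi^2R}{8\omega}+\frac12g^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi+L_M\right),
\end{equation}
and set $F=\phi^2/(4\omega)=1/(8\pi G_{\rm eff})$. For this action $G_{\rm eff}>0$ requires $\omega>0$, which we assume throughout.

Let the spacetime be of Bianchi type, with all fluids at rest in the homogeneous slices. We write $a$ for the mean scale factor, $H=\dot a/a$, $\sigma^2=\frac12\sigma_{ij}\sigma^{ij}$ for the shear, and ${}^3\!R$ for the scalar curvature of the slices. We shall use two geometric facts \cite{Wald}. In types I--VIII, which include the flat and open FRW models, ${}^3\!R\le0$. In type IX, which includes the closed FRW model, ${}^3\!R\le6K/a^2$ for a constant $K>0$.

Matter consists of finitely many separately conserved fluids with $\rho_i\ge0$ and $p_i=w_i\rho_i$, where the $w_i\ge0$ are constants. Dust, radiation and vacuum ($\rho_i=0$) are all allowed. We write $\rho_m=\sum\rho_i$ and $p_m=\sum p_i=w_m\rho_m$, so that $0\le w_m\le\max w_i$.

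The Friedmann equation, the trace of the spatial equations and the scalar equation are
\begin{align}
3FH^2+3H\dot F-\frac{\omega\dot F^2}{2F}&=\rho_m+\rho_D+F\sigma^2-\frac12F\,{}^3\!R,\label{F1}\\
-F\left(2\dot H+3H^2+\sigma^2+\frac16{}^3\!R\right)&=p_m+p_D+\frac{\omega\dot F^2}{2F}+\ddot F+2H\dot F,\label{F2}\\
\omega\left(\frac{2\ddot F}{F}+\frac{6H\dot F}{F}-\frac{\dot F^2}{F^2}\right)&=6\dot H+12H^2+2\sigma^2+{}^3\!R.\label{F3}
\end{align}
For $\sigma=0$ and ${}^3\!R=6k/a^2$ these are the three field equations of \cite{SEY}. We introduce
\begin{equation}
s=\frac{\dot F}{HF},\qquad
\Omega_{m,D}=\frac{\rho_{m,D}}{3FH^2},\qquad
\Omega_\sigma=\frac{\sigma^2}{3H^2},\qquad
\Omega_k=-\frac{{}^3\!R}{6H^2},
\end{equation}
and denote $d/dx$ by a prime, where $x=\ln a$. The power law ansatz would set $s=2\varepsilon$, but here $s$ is a dynamical variable. Equation (\ref{F1}) becomes
\begin{equation}\label{C}
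\Omega_D+\Omega_m+\Omega_\sigma+\Omega_k=\gamma(s)\equiv1+s-\frac{\omega s^2}{6}
=\Gamma-\frac\omega6\left(s-\frac3\omega\right)^2,\qquad \Gamma=1+\frac{3}{2\omega}.
\end{equation}
Since $\ddot F/(FH^2)=s'-hs+s^2$, Eq. (\ref{F3}) becomes
\begin{equation}\label{S}
s'=h\left(s-\frac3\omega\right)+\frac6\omega-3s-\frac{s^2}{2}+\frac3\omega(\Omega_\sigma-\Omega_k).
\end{equation}
Dividing (\ref{F2}) by $FH^2$ and eliminating $s'$, we find
\begin{equation}
2\Gamma h=3+3w_m\Omega_m+3w_D\Omega_D+\frac{\omega+1}{2}s^2-s+\frac6\omega
+\left(3+\frac3\omega\right)\Omega_\sigma-\left(1+\frac3\omega\right)\Omega_k .
\end{equation}
By (\ref{C}), the first term on the right equals $3(\Omega_D+\Omega_m+\Omega_\sigma+\Omega_k)-3s+\omega s^2/2$. Inserting this and using (\ref{w}), we obtain
\begin{equation}\label{R}
(2\Gamma-n\Omega_D)\,h={\cal N}\equiv Q(s)+3(1+w_m)\Omega_m+\left(6+\frac3\omega\right)\Omega_\sigma+\left(2-\frac3\omega\right)\Omega_k,
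\end{equation}
where
\begin{equation}\label{Q}
Q(s)=\left(\omega+\frac12\right)s^2-4s+\frac6\omega
=\left(\omega+\frac12\right)\left(s-\frac{4}{2\omega+1}\right)^2+\frac{4\Gamma}{2\omega+1}.
\end{equation}
The exact EoS parameter, deceleration parameter and evolution equation are therefore
\begin{equation}\label{exact}
w_D=-1+\frac{n\,{\cal N}}{3(2\Gamma-n\Omega_D)},\qquad
q=-1+\frac{{\cal N}}{2\Gamma-n\Omega_D},\qquad
\Omega_D'=\Omega_D\left[(2-n)h-s\right].
\end{equation}
For flat FRW with dust, the limit $\omega\to\infty$ with $s=O(1/\omega)$ gives back (\ref{wGR}).

Wherever $H>0$, $F>0$ and $2\Gamma-n\Omega_D\ne0$, Eqs. (\ref{S}) and (\ref{R}), the tracefree spatial equations and the matter conservation laws form a regular analytic system of ordinary differential equations. The unknowns are the spatial metric in an invariant frame, its extrinsic curvature, $F$, $\dot F$ and the $\rho_i$. The constraints are preserved by the contracted Bianchi identity. Thus initial data fix $\phi(t)$ completely.

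From now on a \emph{solution} has $F>0$ and $0<H<H_{\max}$ at some time $t_0$, and is continued in both directions for as long as these inequalities hold. A subscript $0$ refers to $t_0$.

\section{Crossing of the phantom line}\label{PH}

We first show that $\dot H<0$. In types I--VIII every term on the left of (\ref{C}) is nonnegative. Each of them is therefore at most $\Gamma$, and
\begin{equation}\label{box}
\left|s-\frac3\omega\right|\le\kappa\equiv\sqrt{\frac{6\Gamma}{\omega}} .
\end{equation}
In particular ${\cal N}$ is bounded above. If $\Omega_k=0$ or $\omega\ge3/2$, then ${\cal N}\ge4\Gamma/(2\omega+1)$ by (\ref{Q}). If $\omega<3/2$, we use $\Omega_k\le\gamma(s)$ to get
\begin{equation}\label{open}
{\cal N}\ge Q+\left(2-\frac3\omega\right)\gamma
=2\Gamma\left(1-s+\frac{\omega s^2}{3}\right)\ge2\Gamma\left(1-\frac{3}{4\omega}\right).
\end{equation}
So ${\cal N}$ has a positive lower bound for flat FRW with any $\omega>0$, and for types I--VIII with $\omega>3/4$. We assume one of these cases.

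Fix any $H_1<H_{\max}$. For $0<H\le H_1$ the function $n$ is bounded, and $n\le n_1$ for some $n_1\in[1,2)$. Hence $2\Gamma-n\Omega_D$ is bounded and is at least $(2-n_1)\Gamma$. Equation (\ref{R}) gives constants $c_1,c_2$ with
\begin{equation}\label{hb}
0<c_1\le h\le c_2\qquad\text{whenever }0<H\le H_1 .
\end{equation}

A solution cannot end while $H$ stays in a compact subset of $(0,H_{\max})$. Indeed, $(\ln H)'=-h$, so by (\ref{hb}) it spends only a finite interval of $x$, and of $t$, in such a set. On that interval $s$, $H$ and $\sigma$ are bounded. It follows that $\ln F$, $\dot F$, the $\rho_i$ and the extrinsic curvature are bounded, and that the spatial metric stays in a compact set of positive matrices. The solution then continues by the existence theorem for ordinary differential equations. Thus $H$ runs monotonically through the whole of $(0,H_{\max})$. Toward the future,
\begin{equation}\label{Hdec}
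H_0e^{-c_2(x-x_0)}\le H\le H_0e^{-c_1(x-x_0)},
\end{equation}
so $x$ and $t=t_0+\int dx/H$ both tend to infinity. Together with (\ref{w}) this proves the following.

\medskip
\noindent\textbf{Theorem 1.} \emph{Consider flat FRW with $\omega>0$, or Bianchi types I--VIII with $\omega>3/4$. Every solution exists for all $t\ge t_0$, has $\dot H<0$, and takes each value of $H$ in $(0,H_{\max})$ exactly once. If $\beta\ge0$, then $w_D>-1$ at all times. If $\beta<0$, then $w_D$ crosses $-1$ exactly once, at $H=H_c$, passing from $w_D<-1$ to $w_D>-1$.}
\medskip

The value $3/4$ cannot be lowered. Take $\omega<3/4$, $\beta=0$ and open FRW data with $s=3/(2\omega)$, $\Omega_m=0$ and small $\Omega_D$. Then ${\cal N}$ is close to the last expression in (\ref{open}), which is negative, so $w_D<-1$. Since $n=1$, $h$ is bounded and the solution extends to all larger $x$. It cannot keep $h\le0$, because $\Omega_k'=2(h-1)\Omega_k$ would drive $\Omega_k$ to zero and make ${\cal N}$ positive. This solution therefore crosses the phantom line with $\beta=0$.

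Next we ask how close $w_D$ can come to $-1$ when $\beta\ge0$. Let $s_*$ be the smaller root of
\begin{equation}\label{W}
\omega s^2-6(\omega+1)s+12=0,
\end{equation}
that is,
\begin{equation}\label{sstar}
s_*=\frac{12}{3\omega+3+\sqrt{9\omega^2+6\omega+9}},\qquad
\frac{2}{\omega+1}<s_*<\min\left(2,\frac2\omega\right).
\end{equation}
We also define
\begin{equation}
y=s-s_*,\qquad A=\frac{2}{s_*}-\frac12>\frac12,\qquad
\delta=\frac3\omega-s_*=\sqrt{9+\frac6\omega+\frac{9}{\omega^2}}-3>0 .
\end{equation}
Both $s_*$ and $\delta$ decrease with $\omega$. At $\omega=6/5$ they equal $1$ and $3/2$, and at $\omega=9/4$ both equal $2/3$. They satisfy
\begin{equation}\label{ids}
\kappa^2=\delta(\delta+6),\qquad \gamma(s_*)=\omega\delta=3-\omega s_* .
\end{equation}
Comparing powers of $s$ and using (\ref{W}), one finds the perfect square
\begin{equation}
Q(s)-s_*\left[2\Gamma-\gamma(s)\right]=Ay^2 .
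\end{equation}
Now write (\ref{R}) as $(2\Gamma-\Omega_D)h={\cal N}+(n-1)\Omega_Dh$. Subtract $s_*(2\Gamma-\Omega_D)$ from both sides, and on the right use $2\Gamma-\Omega_D=2\Gamma-\gamma+\Omega_m+\Omega_\sigma+\Omega_k$. The result is
\begin{equation}\label{key}
(2\Gamma-\Omega_D)(h-s_*)=Ay^2+(3+3w_m-s_*)\Omega_m+(6+\delta)\Omega_\sigma
+(2-2s_*-\delta)\Omega_k+(n-1)\Omega_Dh .
\end{equation}
The coefficient of $\Omega_k$ increases with $\omega$ and vanishes at $\omega=9/4$. For $\beta\ge0$ we have $n\ge1$, and $h>0$ by Theorem 1. Every term on the right is then nonnegative if $\Omega_k=0$ or $\omega\ge9/4$, which gives our second result.

\medskip
\noindent\textbf{Theorem 2.} \emph{Let $\beta\ge0$, and consider flat FRW with $\omega>0$, or Bianchi types I--VIII with $\omega\ge9/4$. Every solution satisfies, at all times,}
\begin{equation}\label{bound}
w_D\ge-1+\frac{s_*}{3}>-1+\frac{2}{3(\omega+1)},\qquad q\ge-1+s_* .
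\end{equation}

The constant $s_*$ is optimal, because the next section shows that each of these solutions attains it in the limit $t\to\infty$. The value $9/4$ is also sharp. For smaller $\omega$, open FRW data with $\beta=0$, $y=0$ and $\Omega_m=0$ give $h<s_*$ in (\ref{key}).

It is instructive to see where the earlier crossing came from. The EoS parameter of \cite{SEY} can be rearranged as
\begin{equation}
1+w_D=\frac{(1+2\xi H)\left(\Omega_m+\frac23\varepsilon\gamma\right)}{\gamma+(1+2\xi H)\Omega_m},
\qquad \gamma=\gamma(2\varepsilon).
\end{equation}
For $\xi\ge0$ it falls below $-1$ only if $\Omega_m<0$ or $\varepsilon<0$. The phantom example of \cite{Ebr}, with $\Omega_D=0.72$, $\omega=10^4$ and $\varepsilon=0.007$, has $\Omega_m=\gamma-\Omega_D\simeq-0.03$. Theorem 1 shows that a decreasing scalar field does not help either, once its equation of motion is imposed. On the other hand, the delay of acceleration found in \cite{SEY} survives in the following sense: at fixed $s$ and fixed density parameters, $q$ in (\ref{exact}) increases with $\xi H$.

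\section{Late time behavior}\label{LT}

We now allow either sign of $\beta$, and consider flat FRW with $\omega>0$ or types I--VIII with $\omega>6/5$. Following the general strategy of monotone functions in cosmology \cite{WE} and of no-hair theorems for power law inflation \cite{KM}, we look for a quantity whose growth controls all deviations from a single solution. Below, $c$ and $C$ denote positive constants that may change from line to line, and $t\ge t_0$.

In terms of $y$, and with the help of (\ref{W}), Eq. (\ref{S}) reads
\begin{equation}\label{y}
y'=(h-s_*)(y-\delta)-\frac12y(6+y)+\frac3\omega(\Omega_\sigma-\Omega_k).
\end{equation}
Define
\begin{equation}
V=\frac{\Omega_D}{(6+y)^2},\qquad B=6+2\delta-y .
\end{equation}
By (\ref{box}) and (\ref{ids}) we have $|y-\delta|\le\kappa<\delta+3$. Hence $6+y>3$, $B>3$ and $0<V<\Gamma/9$. From (\ref{exact}), $(\ln\Omega_D)'=(h-s_*)-y-(n-1)h$. Combining this with (\ref{y}) gives
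\begin{equation}\label{V1}
(\ln V)'=\frac{B(h-s_*)-\frac6\omega(\Omega_\sigma-\Omega_k)}{6+y}-(n-1)h .
\end{equation}
We substitute (\ref{key}) for $h-s_*$. In the term proportional to $\Omega_k$ we use
\begin{equation}
\frac6\omega(2\Gamma-\Omega_D)=\delta B+y(y-\delta)+\frac6\omega(\Omega_m+\Omega_\sigma+\Omega_k),
\end{equation}
which follows from (\ref{C}) and (\ref{ids}). We arrive at the exact relation
\begin{equation}\label{V2}
(\ln V)'=\frac{{\cal P}+(n-1)hB\Omega_D}{(6+y)(2\Gamma-\Omega_D)}-(n-1)h,
\end{equation}
where
\begin{align}
{\cal P}={}&B\left[Ay^2+(3+3w_m-s_*)\Omega_m+2(1-s_*)\Omega_k\right]\nonumber\\
&+\Omega_\sigma\left[(6+\delta)B-\frac6\omega(2\Gamma-\Omega_D)\right]
+\Omega_k\left[y(y-\delta)+\frac6\omega(\Omega_m+\Omega_\sigma+\Omega_k)\right].\label{P}
\end{align}

We claim that
\begin{equation}\label{PE}
{\cal P}\ge c\,{\cal E},\qquad {\cal E}\equiv y^2+\Omega_m+\Omega_\sigma+|\Omega_k| .
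\end{equation}
For flat FRW this follows at once from $B>3$, $A>1/2$ and $s_*<2$. For $\omega>6/5$ we have $s_*<1$, $A>3/2$, $\delta<3/2$ and $\Gamma<9/4$. Since $(6/\omega)(2\Gamma-\Omega_D)\le2\kappa^2=2\delta(\delta+6)$, the bracket multiplying $\Omega_\sigma$ is at least
\begin{equation}
(6+\delta)(6-y)\ge(6+\delta)(6-\delta-\kappa)>(6+\delta)(3-2\delta)>0 .
\end{equation}
The last term of (\ref{P}) is at least
\begin{equation}
-\kappa|y|\Omega_k+\frac6\omega\Omega_k^2\ge-\frac{\omega\kappa^2}{24}y^2=-\frac\Gamma4y^2 .
\end{equation}
It is absorbed by $BAy^2$, because $BA-\Gamma/4>9/2-9/16$. The remaining coefficients of $\Omega_m$ and $\Omega_k$ exceed $6$ and $6(1-s_*)$, respectively. This proves (\ref{PE}).

The subleading term of the energy density enters only through $n-1=\xi H/(1+\xi H)$, and $|n-1|\le CH/H_0$ for $H\le H_0$. Also $h$ and $y$ are bounded and $\Gamma\le2\Gamma-\Omega_D\le2\Gamma$. Equations (\ref{V2}) and (\ref{key}) therefore give
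\begin{equation}\label{est}
(\ln V)'\ge c\,{\cal E}-C\frac{H}{H_0},\qquad |h-s_*|\le C\left({\cal E}+\frac{H}{H_0}\right).
\end{equation}
By (\ref{Hdec}), $H$ is integrable in $x$. Since $V$ is bounded above, integration of (\ref{est}) yields
\begin{equation}\label{int}
\int_{x_0}^\infty{\cal E}\,dx<\infty,\qquad\int_{x_0}^\infty|h-s_*|\,dx<\infty .
\end{equation}

The asymptotic behavior now follows. The function $y$ is square integrable and has a bounded derivative, so $y\to0$. By (\ref{V1}) and (\ref{int}), $(\ln V)'$ is absolutely integrable, so $V$ and hence $\Omega_D$ converge. Then $\Omega_m+\Omega_\sigma+\Omega_k=\gamma(s)-\Omega_D$ converges too, and its limit is zero because it is integrable. Thus ${\cal E}\to0$, $\Omega_D\to\gamma(s_*)$ and $h\to s_*$.

Finally, $[\ln(Ha^{s_*})]'=s_*-h$ is integrable, so $Ha^{s_*}$ has a positive limit. Since $d(a^{s_*})/dt=s_*Ha^{s_*}$, we find that $a^{s_*}$ grows linearly in $t$ and that $Ht\to1/s_*$. The behavior of $G_{\rm eff}$ follows from $F=(\alpha+\beta H)/(3H\Omega_D)$. We have obtained a cosmic no-hair theorem for the model.

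\medskip
\noindent\textbf{Theorem 3.} \emph{Let $\beta$ be arbitrary, and consider flat FRW with $\omega>0$, or Bianchi types I--VIII with $\omega>6/5$. For every solution, as $t\to\infty$,}
\begin{gather}
\Omega_m,\ \Omega_\sigma,\ \Omega_k\to0,\qquad s\to s_*,\qquad\Omega_D\to3-\omega s_*,\qquad
w_D\to-1+\frac{s_*}{3},\qquad q\to-1+s_*,\nonumber\\
a\,t^{-1/s_*}\to{\rm const}>0,\qquad G_{\rm eff}\,t\to\frac{3(3-\omega s_*)}{8\pi\alpha s_*}.\label{limit}
\end{gather}

The final expansion is accelerated precisely when $\omega>6/5$, and this is also the exact range of the no-hair statement. For $\omega\le6/5$ we have $s_*\ge1$. In an open FRW universe the law (\ref{limit}) would then give $\Omega_k=(aH)^{-2}\sim{\rm const}\times a^{2s_*-2}$, which does not tend to zero.

Positive curvature can cause recollapse, so in type IX some condition on the data is needed, as in \cite{Wald}. Let $\omega>6/5$ and put $u=K/(aH)^2$, so that $\Omega_k\ge-u$. Let ${\cal K}$ be the compact set of points $(s,\Omega_D,\Omega_m,\Omega_\sigma,\Omega_k)$ that obey (\ref{C}) with all density parameters nonnegative.

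For small $u$, the state of the universe lies within a distance $O(u)$ of ${\cal K}$. To see this, suppose $\Omega_k<0$. If $\gamma(s)\ge0$, set $\Omega_k$ to zero and lower the other density parameters by a total of $|\Omega_k|$. If $\gamma(s)<0$, then every density parameter is at most $u$ in modulus, and $s$ is within $O(u)$ of one of the two simple zeros of $\gamma$.

The algebraic inequalities used above hold on ${\cal K}$ and involve Lipschitz functions. There is thus a $u_1>0$ such that, while $u\le u_1$, the bounds (\ref{hb}) and (\ref{Hdec}) hold for $t\ge t_0$, $V$ is bounded above, and (\ref{est}) holds with an extra term $-Cu$ in its first inequality. All constants depend only on $\omega$, the $w_i$ and $\xi H_0$.

Consider an interval $[x_0,x_1]$ on which $u\le u_1$ and $\int u\,dx\le1$. Integrating (\ref{est}) gives $\int|h-s_*|\,dx\le L$, where $L$ depends only on those parameters and on $\Omega_{D0}$. Since $(\ln u)'=2(h-1)$, it follows that
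\begin{equation}
u\le u_0\,e^{2L}\,e^{-2(1-s_*)(x-x_0)} .
\end{equation}
If $u_0<u_c\equiv e^{-2L}\min\{u_1,2(1-s_*)\}$, both conditions on the interval hold strictly and so can never fail. The solution then extends to all $x$ as in section \ref{PH}, $u$ decays exponentially, and (\ref{int}) holds. The rest of the proof of Theorem 3 is unchanged.

\medskip
\noindent\textbf{Theorem 4.} \emph{Let $\omega>6/5$. There is a $u_c>0$, depending only on $\omega$, the $w_i$, $\xi H_0$ and $\Omega_{D0}$, such that every Bianchi IX or closed FRW solution with $K/(a_0H_0)^2<u_c$ has $\dot H<0$ for all $t\ge t_0$ and obeys (\ref{limit}).}
\medskip

We can now decide when the power law ansatz is valid. Take a flat FRW solution with dust, and suppose that $s$ is constant on some interval. By analyticity it is constant throughout, and Theorem 3 forces $s=s_*$. Equation (\ref{y}) then gives $h=s_*$, and (\ref{key}) reduces to
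\begin{equation}
(3-s_*)\rho_m+s_*\beta H^2=0 .
\end{equation}
Since $\rho_m\propto a^{-3}$ and $H^2\propto a^{-2s_*}$, either $\rho_m=\beta=0$, or $s_*=3/2$, which means $\omega=4/9$ and $\rho_m=-\beta H^2$. In both cases $q$ is constant. No power law $\phi\propto a^\varepsilon$ can therefore describe a transition from deceleration to acceleration.

The exact equations also bound the variation of $G_{\rm eff}$. Consider flat FRW with $\beta\ge0$ and $w_m\le1/3$. At $s=0$, Eqs. (\ref{C}), (\ref{S}) and (\ref{R}) give
\begin{equation}
s'=\frac3\omega\,\frac{(4-2n)\Omega_D+(1-3w_m)\Omega_m}{2\Gamma-n\Omega_D}>0 .
\end{equation}
For $0<y<\delta$, Eq. (\ref{y}) and Theorem 2 give $y'<0$. Hence a solution never leaves the range $0\le s\le s_*$ once it is there. In particular, if the scalar field starts at rest, then at all later times
\begin{equation}
0\le-\frac{\dot G_{\rm eff}}{G_{\rm eff}}\le s_*H<\frac{2H}{\omega}.
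\end{equation}
The local exponent $d\ln\phi/d\ln a=s/2$ thus stays below $1/\omega$. For $\omega=10^4$ this is thirty times smaller than the value $\varepsilon=0.003$ used for the plots in \cite{SEY}.

\section{Closing remarks}\label{CR}

We have studied GGDE in BD theory with the scalar field determined by its own equation. The results fall into two groups.

The first concerns the phantom line. In a flat universe, and in Bianchi types I--VIII with $\omega>3/4$, the BD field cannot make $H$ increase. A crossing occurs if and only if $\beta<0$, at the same value of $H$ as in Einstein gravity. For $\beta\ge0$ the scalar field in fact keeps $w_D$ a finite distance above $-1$, given by (\ref{bound}).

The second concerns the fate of the universe. The de Sitter future of the standard model is replaced by a power law with $G_{\rm eff}\propto1/t$. Its exponent depends only on $\omega$, and it attracts all solutions of types I--VIII exactly when $\omega>6/5$. The solar system bound $\omega>4\times10^4$ \cite{Cassini} lies far above all our thresholds. It gives $s_*<5\times10^{-5}$, so the final departure from $w_D=-1$ is very small.

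The proofs of Theorems 1--4 do not depend on truncating the vacuum energy at order $H^2$. They apply to any smooth $\rho_D(H)=\alpha H+O(H^2)$ that is positive and has $n<2$ on $(0,H_{\max})$. The sign of $1+w_D$ is then that of $d\rho_D/dH$, and Theorem 2 holds if $n\ge1$.

Our analysis is limited to homogeneous universes with comoving, separately conserved fluids. An exchange of energy between the dark components modifies (\ref{w}) and is not covered by these theorems. The stability of the attractor against inhomogeneous perturbations is a separate question, which needs a prescription for $\rho_D$ beyond the background.

\begin{thebibliography}{99}
\bibitem{sn} A. G. Riess et al., Astron. J. {\bf 116}, 1009 (1998); S. Perlmutter et al., Astrophys. J. {\bf 517}, 565 (1999).
\bibitem{desi} DESI Collaboration, arXiv:2503.14738.
\bibitem{ghost} F. R. Urban and A. R. Zhitnitsky, Phys. Lett. B {\bf 688}, 9 (2010); N. Ohta, Phys. Lett. B {\bf 695}, 41 (2011).
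\bibitem{Cai} R. G. Cai, Z. L. Tuo, Y. B. Wu and Y. Y. Zhao, \emph{More on QCD ghost dark energy}, arXiv:1201.2494.
\bibitem{BD} C. Brans and R. H. Dicke, Phys. Rev. {\bf 124}, 925 (1961).
\bibitem{Ebr} E. Ebrahimi and A. Sheykhi, \emph{Interacting ghost dark energy in Brans-Dicke theory}, arXiv:1105.5680.
\bibitem{SEY} A. Sheykhi, E. Ebrahimi and Y. Yousefi, \emph{Generalized ghost dark energy in Brans-Dicke theory}, arXiv:1210.0781.
\bibitem{Ala} H. Alavirad and A. Sheykhi, \emph{Cosmological constraints on ghost dark energy in the Brans-Dicke theory by using MCMC approach}, arXiv:1405.2515.
\bibitem{Hos} \emph{Effects of anisotropy on interacting ghost dark energy in Brans-Dicke theories}, arXiv:1603.03681.
\bibitem{Gol} E. Ebrahimi and H. Golchin, \emph{Non-linearly interacting ghost dark energy in Brans-Dicke cosmology}, arXiv:1607.03398.
\bibitem{Gong} Y. Gong and J. Liu, \emph{Non-existence of extended holographic dark energy with Hubble horizon}, arXiv:0807.2000.
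\bibitem{Yadav} A. K. Yadav, \emph{Note on Tsallis holographic dark energy in Brans-Dicke cosmology}, arXiv:2011.05764.
\bibitem{ext} C. Mathiazhagan and V. B. Johri, Class. Quantum Grav. {\bf 1}, L29 (1984); D. La and P. J. Steinhardt, Phys. Rev. Lett. {\bf 62}, 376 (1989).
\bibitem{Kol} S. J. Kolitch, \emph{Qualitative analysis of Brans-Dicke universes with a cosmological constant}, arXiv:gr-qc/9409002.
\bibitem{Wald} R. M. Wald, Phys. Rev. D {\bf 28}, 2118 (1983).
\bibitem{Coley} A. A. Coley, \emph{Qualitative properties of scalar-tensor theories of gravity}, arXiv:astro-ph/9910395, and the work of Guzm\'an reviewed there.
\bibitem{WE} J. Wainwright and G. F. R. Ellis (eds.), \emph{Dynamical Systems in Cosmology} (Cambridge University Press, 1997).
\bibitem{KM} Y. Kitada and K. Maeda, Phys. Rev. D {\bf 45}, 1416 (1992).
\bibitem{Cassini} B. Bertotti, L. Iess and P. Tortora, Nature {\bf 425}, 374 (2003).
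\end{thebibliography}

\end{document}
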